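\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{The three-colour Ramsey number of large trees of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(H)$ denote the $k$-colour Ramsey number of a graph $H$. We prove that $R_3(T)=3t_1+t_2+o(n)$ for every $n$-vertex tree $T$ with vertex classes of sizes $t_1\ge t_2$ and maximum degree $n^{o(1)}$. The formula also holds for connected bipartite graphs of bounded degree with sublinear separators, which removes the balance assumption from a theorem of Mota, S\'ark\"ozy, Schacht and Taraz. For more colours we give upper bounds in two ranges of $t_1/t_2$, each asymptotically sharp for infinitely many $k$. The proofs pass to a finite weighted profile whose blocks carry asymmetric vertex covers, and examine how these covers can meet.
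\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $H$, the Ramsey number $R_k(H)$ is the smallest $N$ such that each $k$-colouring of the edges of $K_N$ has a monochromatic copy of $H$. Throughout the paper, $H$ is a connected bipartite graph with $n$ vertices, and $t_1\ge t_2\ge1$ are the sizes of its vertex classes. The path on $n$ vertices is $P_n$.

Gerencs\'er and Gy\'arf\'as~\cite{GG} determined $R_2(P_n)$. Burr~\cite{Burr} observed that every tree $T$ satisfies
\[
 R_2(T)\ge\max\{2t_1,\ t_1+2t_2\}-1,
\]
and conjectured equality. This fails for some double stars~\cite{GHK,NSZ}. Haxell, \L uczak and Tingley~\cite{HLT} proved it asymptotically for trees of maximum degree $o(n)$, and Montgomery, Pavez-Sign\'e and Yan~\cite{MPY} proved it exactly when the maximum degree is at most a small constant times $n$. For two colours, therefore, the class sizes of a tree of small degree determine its Ramsey number.

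For three colours, Figaj and \L uczak~\cite{FL} showed that $R_3(P_n)=(2+o(1))n$. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} confirmed for large $n$ the formula proposed by Faudree and Schelp~\cite{FS}:
\[
 R_3(P_n)=
 \begin{cases}
 2n-2,&n\text{ even},\\
 2n-1,&n\text{ odd}.
 \end{cases}
\]
Mota, S\'ark\"ozy, Schacht and Taraz~\cite{MSST} considered bipartite graphs of bounded degree and bandwidth $o(n)$. They found the two-colour number asymptotically for all such graphs, and obtained
\[
 R_3(H)=(2+o(1))n\qquad\text{when }t_1=(1+o(1))t_2.
\]
At the other extreme, Ruotolo and Song~\cite{RS} determined the $k$-colour number of a double star when $k$ is odd and $t_1$ is large in terms of $t_2$ and $k$; see~\cite{Niu,ZMZ} for recent work on such star-like trees.

The study of $R_k(T)$ for general $k$ goes back to Erd\H os and Graham~\cite{EG}. For trees of bounded degree, Besomi, Pavez-Sign\'e and Stein~\cite{BPS} proved an upper bound $(k+o(1))n$, while affine planes give the lower bound $(k-1-o(1))n$ for infinitely many $k$~\cite{BG}. For paths, Knierim and Su~\cite{KS} lowered the upper bound to $(k-1/2+o(1))n$.

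The asymptotic results on paths rest on \L uczak's method~\cite{Luczak}, which looks for a large matching inside one monochromatic component of a reduced graph. Letzter~\cite{Letzter} showed that the reduced graph may be taken to be complete. Ai and Yin~\cite{AY}, in determining the three-colour bipartite Ramsey number of long even cycles, compress a counterexample into a finite weighted profile that records the components and their vertex covers, and then show that these covers cannot fit together. We adopt their scheme. An unbalanced graph loads the two ends of a matching edge unequally, so we need different covers, and bipartite components must be treated apart from the others.

To our knowledge, the asymptotic three-colour number of unbalanced trees of bounded degree has remained open, even for the complete binary tree. We settle this problem. Call a sequence of connected bipartite graphs $H$ with $n\to\infty$ \emph{thin} if one of the following holds:
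\begin{enumerate}[label=\textup{(\alph*)}]
\item every $H$ is a tree, of maximum degree $n^{o(1)}$;
\item the maximum degrees are bounded, and each $H$ has a set of $o(n)$ vertices whose deletion leaves only components of order $o(n)$.
\end{enumerate}
Condition (b) covers graphs of bounded degree which have bandwidth $o(n)$ or are planar~\cite{LT}.

\begin{theorem}\label{thm:three}
Every thin sequence satisfies
\[
 R_3(H)=3t_1+t_2+o(n).
\]
\end{theorem}

The same profiles give two bounds for more colours.

\begin{theorem}\label{thm:more}
Fix $k\ge3$ and a thin sequence.
\begin{enumerate}
\item If $t_2\le n/(4k)$, then $R_k(H)\le kt_1+t_2+o(n)$. Equality holds when $k$ is odd.
\item If $\min\{t_2,\ t_1-t_2\}\ge5n/(2k)$, then $R_k(H)\le(k-1)n+o(n)$. Equality holds when there is an affine plane of order $k-1$.
\end{enumerate}
\end{theorem}

Thus the complete binary tree, for which $t_1=(2/3+o(1))n$, has three-colour number $(7/3+o(1))n$. Its $k$-colour number is $(k-1+o(1))n$ whenever $k\ge8$ and $k-1$ is a prime power. Our upper bounds are asymptotic only, and for $k\ge4$ they do not cover every ratio $t_1/t_2$.

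\subsection{Lower bounds}

Both constructions are known. The first is the usual colouring for paths with its part sizes adjusted, and the resulting bound appears for double stars in~\cite{RS}. The second is the affine-plane colouring; see~\cite{BG}.

Let $k$ be odd. Take disjoint sets $A_i$ $(i\in\Z/k\Z)$ of size $t_1-1$ and a set $X$ of size $t_2$. Give colour $i+j$ to the edges between $A_i$ and $A_j$, also when $i=j$. Give colour $2i$ to the edges between $A_i$ and $X$, and colour $0$ to those inside $X$. For $k=3$ this is the following table.
\[
\begin{array}{c|cccc}
 &A_0&A_1&A_2&X\\\hline
A_0&0&1&2&0\\
A_1&1&2&0&2\\
A_2&2&0&1&1\\
X&0&2&1&0
\end{array}
\]

\begin{proposition}\label{prop:lower}
If $k$ is odd, then $R_k(H)\ge kt_1+t_2-k+1$. If there is an affine plane of order $k-1$, then $R_k(H)>(k-1)(n-k+1)$.
\end{proposition}
\begin{proof}
In the colouring above, each colour equals $2i$ for exactly one $i$. Its edges lie inside $A_i\cup X$, which has $n-1$ vertices, or in disjoint bipartite graphs with both sides of size $t_1-1$. None of these contains the connected graph $H$.

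For the second bound put $q=k-1$ and replace each point of the plane by $\lfloor(n-1)/q\rfloor$ vertices. Colour an edge between different points by the parallel class of their line, and colour the other edges arbitrarily. Each monochromatic component lies in a line, so has fewer than $n$ vertices. The total number of vertices is at least $q(n-q)$.
\end{proof}

For $k=3$ the first bound is $3t_1+t_2-2$, which is the exact value for long paths of either parity.

\subsection{An overview of the upper bounds}

Put $\alpha=t_1/n$ and $\beta=t_2/n$, so that
\[
 \alpha+\beta=1,\qquad 0<\beta\le\tfrac12\le\alpha,\qquad 3\alpha+\beta=1+2\alpha.
\]
A component of the reduced graph hosts $H$ if it has a large fractional packing of edges which load their ends in the ratio $\alpha:\beta$. Otherwise linear programming duality gives a small cover, which we round to a division into hubs, a core and leaves. Recording these divisions gives a finite profile, and the task is to bound its total weight.

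Section~\ref{sec:profiles} constructs the profile. In Section~\ref{sec:two} we show that no colour of a three-colour counterexample is confined to one block. Section~\ref{sec:three} deduces that the blocks follow one of two patterns and excludes both. Section~\ref{sec:more} treats more colours by counting overlaps, and ends with the proofs of the main theorems. When there are three colours we call them red, blue and green.

\section{Finite profiles and their extraction}\label{sec:profiles}

A \emph{profile} is a finite set $V$ with positive weights $w_v$, together with a $k$-colouring of all pairs $uv$ of its vertices, \emph{including loops} $vv$. We write $w(A)=\sum_{v\in A}w_v$ and $W=w(V)$. For each colour, $V$ is partitioned into \emph{blocks} so that every edge of that colour lies in a block. An \emph{edge of a block} is an edge inside it which has the block's colour.

Each block $K$ is divided into \emph{hubs} $S_K$, a \emph{core} $C_K$ and \emph{leaves} $L_K$. Every edge of $K$ at a leaf must have a hub as its other end. Finally, $K$ is of one of two kinds.
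\begin{itemize}[leftmargin=*]
\item An \emph{ordinary} block satisfies
\begin{equation}\label{eq:ord}
 w(C_K)+\frac{w(S_K)}{\beta}\le1.
\end{equation}
\item A \emph{bipartite} block is partitioned into sides $K^1,K^2$, each of its edges joins the two sides, and
\begin{equation}\label{eq:bip}
 \frac{w((S_K\cup C_K)\cap K^i)}{\alpha}+\frac{w(S_K\cap K^{3-i})}{\beta}\le1\qquad(i=1,2).
\end{equation}
\end{itemize}
For $\alpha=\beta$, the ordinary blocks have essentially the Tutte--Berge structure used in~\cite{KS}. We say that $A\times B$ is red if every edge $uv$ with $u\in A$ and $v\in B$ is red, including the loops at $A\cap B$. A vertex with a loop in $K$ is not a leaf of $K$, and $K$ is then ordinary.

\begin{lemma}\label{lem:basic}
Let $K$ be a block of a profile.
\begin{enumerate}
\item If $K$ is ordinary, its non-leaves have weight at most $1$ and its hubs have weight at most $\beta$. If $K$ is bipartite, then on each side the non-leaves have weight at most $\alpha$ and the hubs have weight at most $\beta$.
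\item We have $w(S_K)+w(C_K)/2\le\alpha$. For ordinary $K$ the left side is at most $1/2$.
\item If $K$ is bipartite, its edges have a vertex cover of weight at most $\alpha$.
\item If $J\subseteq U\subseteq V$, $w(J)>\beta$ and $J\times U$ is monochromatic, then $w(U)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate, and so is (ii) for ordinary blocks since $1/\beta\ge2$. Adding the two inequalities~\eqref{eq:bip} and multiplying by $\alpha$ gives $w(C_K)+w(S_K)/\beta\le2\alpha$, which proves (ii) for bipartite blocks. For (iii) take $S_K\cup(C_K\cap K^1)$. In (iv), $U$ lies in one block, which has a loop and so is ordinary. Some vertex of $J$ is not a hub, so $U$ contains no leaf.
\end{proof}

Let $K$ now be a connected graph with at least one edge and with positive vertex weights. A \emph{packing} assigns a number $x_{uv}\ge0$ to each ordered pair $(u,v)$ of adjacent vertices so that
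\[
 \alpha\sum_ux_{vu}+\beta\sum_ux_{uv}\le w_v\qquad\text{for every }v.
\]
If $K$ is bipartite, we also require all pairs with $x_{uv}>0$ to have their first vertices on the same side. The \emph{value} of the packing is $\sum x_{uv}$. Unequally loaded matchings of this kind occur in~\cite{HLT}, and are called skew matchings in~\cite{DPRS}.

\begin{lemma}\label{lem:cover}
If every packing of $K$ has value at most $\theta$, then $K$ can be divided into hubs, core and leaves so that every edge at a leaf ends in a hub, and \eqref{eq:ord} or \eqref{eq:bip} holds with $\theta$ on the right. The second case occurs exactly when $K$ is bipartite.
\end{lemma}
\begin{proof}
Suppose that $K$ is not bipartite. Duality gives $y_v\ge0$ with $\sum_vw_vy_v\le\theta$ and $\alpha y_u+\beta y_v\ge1$ for both orderings of every edge. Choose $\tau\in(0,1)$ uniformly and put
\[
 L=\{v:y_v\le1-\tau\},\qquad S=\{v:y_v\ge1+\alpha\tau/\beta\},\qquad C=V(K)\setminus(L\cup S).
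\]
Every neighbour of a vertex in $L$ lies in $S$. The expectation of $\mathbf 1_C(v)+\mathbf 1_S(v)/\beta$ is $\min\{y_v,1/\beta\}$, so some $\tau$ gives $w(C)+w(S)/\beta\le\theta$.

Suppose that $K$ has sides $K^1,K^2$, and define
\[
 c_i(X)=\frac{w(X\cap K^i)}{\alpha}+\frac{w(X\cap K^{3-i})}{\beta}.
\]
Duality for packings with first vertices in $K^i$ gives $y_v\ge0$ with $\sum_vw_vy_v\le\theta$ and $\alpha y_u+\beta y_v\ge1$ for every edge with $u\in K^i$. For uniform $\tau\in(0,1)$, the set
\[
 \{u\in K^i:\alpha y_u\ge\tau\}\cup\{v\in K^{3-i}:\beta y_v\ge1-\tau\}
\]
is a vertex cover of expected cost at most $\theta$. Hence a vertex cover $X_i$ minimising $c_i$ has $c_i(X_i)\le\theta$.

Put $S=X_1\cap X_2$ and $C=X_1\mathbin\triangle X_2$, and let $L$ be the set of remaining vertices. An edge at $L$ has its other end in $S$. It follows that $Y_i=S\cup(C\cap K^i)$ is a vertex cover. Replacing $(X_1,X_2)$ by $(Y_1,Y_2)$ only changes some coefficients $1/\beta$ to $1/\alpha$, so
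\[
 c_1(Y_1)+c_2(Y_2)\le c_1(X_1)+c_2(X_2).
\]
By minimality $c_i(Y_i)=c_i(X_i)\le\theta$ for both $i$, which is~\eqref{eq:bip} with $\theta$ on the right.
\end{proof}

We use the multicolour regularity lemma in the following form~\cite{KSim}. For every $k$ and $\xi>0$ there is $M_1$ such that each $k$-colouring of $K_N$ with $N\ge M_1$ has disjoint clusters $V_1,\ldots,V_M$ of a common size, with $1/\xi\le M\le M_1$, which omit at most $\xi N$ vertices and of which all but $\xi M^2$ pairs are $\xi$-regular in every colour. The next lemma is a routine use of \L uczak's method.

\begin{lemma}\label{lem:embed}
Fix $k$, $\gamma\in(0,1/2]$ and a thin sequence. There is $\xi_0>0$ such that the following holds for every fixed $\xi\le\xi_0$ and $M_1$, once $n$ is large. Let a graph $G$ contain $M\le M_1$ disjoint clusters of size $m\ge n/(2M_1)$. Let $K$ be a connected graph on some of the clusters, whose edges are $\xi$-regular pairs of density at least $1/k$, and give each cluster weight $m/n$. If $K$ has a packing of value at least $1+\gamma$, then $G$ contains $H$.
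\end{lemma}
\begin{proof}
Choose a nonempty $Z\subseteq V(H)$ such that the components of $H-Z$, called \emph{pieces}, have order $o(n)$, and such that for each fixed $r$ only $o(n)$ vertices are within distance $r$ of $Z$. In case (b) use the given set. In case (a), root the tree and repeatedly cut off a minimal rooted subtree with more than $\sqrt n$ vertices, putting its root in $Z$. Then $|Z|\le\sqrt n$ and all pieces have order at most $\sqrt n$.

Let $H_1,H_2$ be the vertex classes, of sizes $t_1,t_2$. Assign to each piece independently a pair $(u,v)$, with probability proportional to $x_{uv}$. Charge the vertices of the piece in $H_1$ to $u$, and those in $H_2$ to $v$. The charge on a cluster has mean at most $m/(1+\gamma)\le(1-2\gamma/3)m$ and variance $o(n^2)$. By Chebyshev's inequality we can fix an assignment with every charge at most $(1-\gamma/2)m$.

Fix $(u_0,v_0)$ with $x_{u_0v_0}>0$, and put $r=2M+2$. If $x_{uv}>0$, there is an even walk of length at most $2M$ from $u_0$ to $u$, because either $K$ is not bipartite or these vertices are on the same side. Prefixing copies of $u_0v_0u_0$ gives a walk $z_0z_1\cdots z_{r+1}$ in $K$ with
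\[
 (z_0,z_1,z_2)=(u_0,v_0,u_0),\qquad(z_r,z_{r+1})=(u,v).
\]
For $h\in V(H)$ put $d(h)=\min\{r,\operatorname{dist}(h,Z)\}$. Let $i(h)\in\{d(h),d(h)+1\}$ be even for $h\in H_1$ and odd for $h\in H_2$. At adjacent vertices the values of $i$ differ by exactly one. Put $\varphi(h)=z_{i(h)}$, using the walk of the piece containing $h$, or any of the walks if $h\in Z$. Then $\varphi$ is a homomorphism from $H$ to $K$.

Call $h$ \emph{near} if $d(h)<r$. There are $o(n)$ near vertices, and $\varphi$ sends every other vertex to the cluster to which it was charged. Reserve $\lceil\gamma m/4\rceil$ vertices in each cluster. We embed $H$ one vertex at a time, finishing each piece before starting another, and place $h$ in a \emph{target set} inside $\varphi(h)$. The target of a near vertex is the reserve. The target of any other vertex is the set of unreserved vertices still unused when its piece is started. Every target has at least $\gamma m/5$ vertices, and only $o(m)$ of them are used before $h$ is placed. Call a vertex \emph{typical} for a set $A$ if it has at least $|A|/(2k)$ neighbours in $A$. If $A$ lies in one cluster of an edge of $K$ and $|A|\ge\xi m$, then all but $\xi m$ vertices of the other cluster are typical for $A$.

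In case (b), let $\Delta$ bound the degrees and embed $Z$ first. The \emph{candidate set} of a vertex consists of those vertices of its target which are adjacent to the images of all its embedded neighbours. Place each vertex at an unused candidate which is typical for the candidate sets of its unembedded neighbours. These sets are already defined, since neighbours of $Z$ are near. Candidate sets keep size at least $(2k)^{-\Delta}\gamma m/5$, and at most $\Delta\xi m+o(m)$ choices are forbidden. The embedding succeeds if $\xi_0$ is small in terms of $k,\gamma,\Delta$.

In case (a), root $H$ in $Z$ and embed each vertex after its parent. The children of a vertex are sent by $\varphi$ to at most two clusters, so they have at most four different targets, all already defined. Place each vertex at an unused vertex of its target which is adjacent to the image of its parent, if it has one, and is typical for these targets. There are at least $\gamma m/(10k)-4\xi m-o(m)>0$ choices.
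\end{proof}

\begin{theorem}\label{thm:extract}
Fix $k\ge2$, $\eps>0$ and a thin sequence, and let $n$ be large. If $n\le N\le(k+1)n$ and some $k$-colouring of $K_N$ has no monochromatic $H$, then there is a $k$-colour profile, for the parameters $\alpha,\beta$ of $H$, with $W\ge N/n-\eps$.
\end{theorem}
\begin{proof}
Put $D=(6(2k+3))^k$. Choose $\gamma,\delta>0$ small, with $(k+1)(\gamma+2D\delta)<\eps$, and take $\xi<\min\{\xi_0,\delta^2/4\}$. Apply the regularity lemma. Join two clusters if they are regular in every colour, and give this edge a colour of density at least $1/k$. Each cluster, of size $m$, receives weight $m/n\le1/2$. The total weight is at most $k+1$.

By Lemmas~\ref{lem:embed} and~\ref{lem:cover}, every monochromatic component of weight greater than $1/2$ has the structure of a block, with $1+\gamma$ on the right of~\eqref{eq:ord} or~\eqref{eq:bip}. In each colour, group the other components into sets of weight at most $1$, all but at most one of them heavier than $1/2$. Treat each such set as an ordinary block consisting of its core. Every colour now has at most $2k+3$ blocks.

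The \emph{type} of a cluster records, in each colour, its block, whether it is a hub, a core vertex or a leaf, and its side if the block is bipartite. There are at most $D$ types. Discard those with fewer than $\delta M$ clusters. At most $\xi M^2$ pairs of clusters are not joined, so there is an edge between any two remaining types and an edge inside each of them. Give each pair of types, and each loop, the colour of one such edge. Let the weight of a type be the total weight of its clusters divided by $1+\gamma$. With the inherited blocks this is a profile, and
\[
 W\ge\frac Nn\cdot\frac{1-\xi-D\delta}{1+\gamma}\ge\frac Nn-\eps.\qedhere
\]
\end{proof}

It remains to bound the weight of a profile. The following theorem is proved in Sections~\ref{sec:two}--\ref{sec:more}.

\begin{theorem}\label{thm:finite}
Let a $k$-colour profile have weight $W$, where $k\ge3$.
\begin{enumerate}
\item If $k=3$, then $W\le3\alpha+\beta$.
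\item If $\beta\le1/(4k)$, then $W\le k\alpha+\beta$.
\item If $\min\{\beta,\alpha-\beta\}\ge5/(2k)$, then $W\le k-1$.
\end{enumerate}
\end{theorem}

\section{Two-colour obstructions}\label{sec:two}

In this section and the next, profiles have three colours. The first lemma bounds a set on which red may occur, but only away from a heavy subset.

\begin{lemma}\label{lem:hole}
Let $I\subseteq U\subseteq V$ with $w(I)>2\alpha$. If $I\times U$ contains no red edge, then $w(U)\le1+\beta$.
\end{lemma}
\begin{proof}
If $I$ meets several blue blocks, the edges of $I$ between different blue blocks are green and connect $I$. So we may assume that $I$ lies in one blue block $K$. Note that $w(I)>1$.

Suppose that $K$ is ordinary. Then $J=I\cap L_K$ is nonempty, and $J\times(U\setminus S_K)$ is green. This rectangle contains a loop, so $U\setminus S_K$ lies in an ordinary green block $K'$. Put $U^\circ=U\setminus(S_K\cup S_{K'})$. By Lemma~\ref{lem:basic}(ii),
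\[
 w\bigl(S_K\cup S_{K'}\cup(C_K\cap C_{K'})\bigr)\le\tfrac12+\tfrac12<w(I).
\]
Hence some $v\in I\cap U^\circ$ lies in at most one of the two cores. Each edge from $v$ to $U^\circ$ is an edge of $K$ or $K'$ with no hub end, so both its ends are in the corresponding core. Therefore $U^\circ$ lies in one core. The non-leaves of one block and the hubs of the other now cover $U$, and $w(U)\le1+\beta$.

Suppose that $K$ is bipartite, and put $I_i=I\cap K^i$, with $w(I_1)>\alpha$. Each $I_i\times I_i$ is green. If $I$ lay in one green block, its loops would give $w(I)\le1$. So $I_1$ and $I_2$ are nonempty and lie in different green blocks. A vertex of $U$ thus sends green edges to at most one of $I_1,I_2$, and blue edges to at most one of them. It follows that $U$ has a partition $U_1\cup U_2$, with $I_i\subseteq U_i$, such that $I_i\times U_i$ is green and $I_i\times U_{3-i}$ is blue. Lemma~\ref{lem:basic}(iv) gives $w(U_1)\le1$. As $w(I_1)>\alpha$, the set $I_1$ contains a leaf of $K$. Hence $U_2\subseteq S_K\cap K^2$ and $w(U_2)\le\beta$.
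\end{proof}

\begin{corollary}\label{cor:one}
If all the edges of some colour lie in one block, then $W\le1+2\alpha$.
\end{corollary}
\begin{proof}
Suppose that $W>1+2\alpha$ and that every red edge lies in the red block $K$. If $K$ is ordinary, take
\[
 I=V\setminus(S_K\cup C_K),\qquad U=V\setminus S_K.
\]
Then $w(I)>2\alpha$ and $w(U)>1+2\alpha-\beta\ge1+\beta$. If $K$ is bipartite, let $I=U$ be the complement of the cover in Lemma~\ref{lem:basic}(iii). Its weight exceeds $1+\alpha\ge\max\{2\alpha,1+\beta\}$. In both cases $I\times U$ has no red edge, contrary to Lemma~\ref{lem:hole}.
\end{proof}

\section{Three covers and the block structure}\label{sec:three}

Throughout this section we suppose that
\begin{equation}\label{eq:heavy}
 W>1+2\alpha.
\end{equation}
By Corollary~\ref{cor:one}, no block is the whole of $V$.

\begin{lemma}\label{lem:threecovers}
Let $K_1,K_2,K_3$ be blocks of distinct colours. There is a vertex which is a hub of none of them, belongs to at most one of their cores, and lies outside $K_1\cap K_2\cap K_3$.
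\end{lemma}
\begin{proof}
Let $V^\circ$ be the set of vertices which are hubs of no $K_i$. If each vertex of $V^\circ$ belongs to two of the cores, then Lemma~\ref{lem:basic}(ii) gives
\[
 W\le\sum_{i=1}^3\bigl(w(S_{K_i})+w(C_{K_i})/2\bigr)\le3\alpha,
\]
contrary to~\eqref{eq:heavy}. So some $v\in V^\circ$ belongs to at most one core.

Suppose that $v$ lies in all three blocks. Every edge from $v$ to $V^\circ$ is then an edge of some $K_i$, and has both ends in its core. The index $i$ is the same for all these edges, including the loop at $v$. Thus $K_i$ is ordinary and its core contains $V^\circ$. The non-leaves of $K_i$ have weight at most $1$, and the hubs of each other block have weight at most $\alpha$. This again contradicts~\eqref{eq:heavy}.
\end{proof}

The next lemma is the familiar description of a three-coloured complete graph with no spanning monochromatic component; compare~\cite[Section~2]{CLT}. We include its proof for blocks.

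\begin{lemma}\label{lem:structure}
One of the following holds.
\begin{enumerate}
\item There is a partition of $V$ into nonempty cells $V_1,\ldots,V_4$ whose six pairwise unions are the blocks, two of each colour.
\item There are three blocks of distinct colours such that every vertex lies in at least two of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a block $R$ which is maximal under inclusion among all blocks; say it is red. Take a vertex outside $R$, with blue and green blocks $B$ and $G$. They cover $R$, and by maximality neither contains $R$. Choose $x\in R\setminus G$ and $z\in R\setminus B$. The edges from $V\setminus R$ to $x$ and $z$ are blue or green. Hence a vertex outside $R$ lies in $B$ if and only if it lies in $G$. If all such vertices lie in both, then (ii) holds.

Otherwise some vertex outside $R$ has blocks $B'\ne B$ and $G'\ne G$, which also cover $R$. Then $R$ is partitioned into
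\[
 V_1=R\cap B\subseteq G',\qquad V_2=R\cap G\subseteq B',
\]
with $x\in V_1$ and $z\in V_2$. The edges to $x$ and $z$ show that each vertex outside $R$ lies in $V_3=B\cap G$ or in $V_4=B'\cap G'$. Finally $V_3\times V_4$ is red, which gives (i).
\end{proof}

\begin{proposition}\label{prop:four}
Case \textup{(i)} of Lemma~\ref{lem:structure} is impossible.
\end{proposition}
\begin{proof}
Two distinct cells share only one block, so all edges between them belong to that block. If it contains a leaf in one cell, the other cell consists of hubs. If it is bipartite, the two cells are its sides. Let $V_1$ be a heaviest cell, and put $K_j=V_1\cup V_j$ for $j=2,3,4$.

Suppose that $w(V_1)\le\alpha$. A loop in $V_1$ belongs to some $K_j$, which is therefore ordinary. If $K_j$ has no leaf, then $w(K_j)\le1$. Otherwise one of its cells has weight at most $\beta$, and again $w(K_j)\le\alpha+\beta=1$. The other two cells have weight at most $\alpha$ each, contrary to~\eqref{eq:heavy}.

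Suppose that $w(V_1)>\alpha$. Then $V_1$ does not consist of hubs of $K_j$, so $V_j$ contains no leaf of $K_j$. Thus either $V_j\subseteq S_{K_j}$, or $K_j$ has no leaves at all. In the second case $K_j$ cannot be bipartite, so $w(K_j)\le1$. Either way $w(V_j)\le\beta$. If some $K_j$ has weight at most $1$, then $W\le1+2\beta$. Hence $V_j\subseteq S_{K_j}$ for all three $j$. Every vertex which is a hub of none of $K_2,K_3,K_4$ now lies in their intersection $V_1$, contrary to Lemma~\ref{lem:threecovers}.
\end{proof}

\begin{proposition}\label{prop:double}
Case \textup{(ii)} of Lemma~\ref{lem:structure} is impossible.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:threecovers} to the three blocks. The vertex $v$ it supplies lies in exactly two of them, is a hub of neither, and is a leaf of at least one. Name the colours so that the red, blue and green blocks $R,B,G$ satisfy $v\notin R$ and $v\in L_B$. The sets
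\[
 X=V\setminus G,\qquad Y=V\setminus R,\qquad Z=V\setminus B
\]
are nonempty and pairwise disjoint. The rectangle $X\times Y$ is blue and $Y\times Z$ is green. As $v\in Y$ is a leaf of $B$, we have $X\subseteq S_B$.

If $B$ is ordinary, recolour $X\times X$ blue. All its vertices are hubs of $B$, so the result is still a profile. Every green edge now lies in $G$, contrary to Corollary~\ref{cor:one}.

Hence $B$ is bipartite, say with $Y\subseteq B^1$ and $X\subseteq B^2$. In particular $Y$ spans no blue edge. Put $S=S_B\cap B^2$. Then $X\subseteq S$ and $w(S)\le\beta$. The edges from $v$ to $V\setminus(Y\cup S)$ are neither red nor blue, so they are edges of $G$. Since $v$ is not a hub of $G$,
\begin{equation}\label{eq:nonleaves}
 V\setminus(Y\cup S)\subseteq G\setminus L_G.
\end{equation}

Suppose that $G$ is bipartite. The green rectangle $Y\times Z$ puts $Y$ on one side. Thus $Y\times Y$ is red, and $w(Y)\le1$ by Lemma~\ref{lem:basic}(iv). The set $V\setminus(Y\cup S)$ consists of non-leaves on the other side, so it has weight at most $\alpha$. This gives $W\le1+\beta+\alpha\le1+2\alpha$, a contradiction.

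So $G$ is ordinary. Put $J=L_G\setminus S$, which lies in $Y$ by~\eqref{eq:nonleaves}. Since $V=S\cup G$,
\[
 w(J)\ge W-w(S)-w(S_G\cup C_G)>2\alpha-\beta\ge\alpha.
\]
As $J\subseteq B^1$, it contains a leaf $u$ of $B$. This vertex is also a leaf of $G$, and its edges to $V\setminus Y$ are blue or green. Therefore $V\setminus Y\subseteq S\cup S_G$. Moreover $J\times(Y\setminus S_G)$ is red, so $w(Y\setminus S_G)\le1$ by Lemma~\ref{lem:basic}(iv). We obtain $W\le1+2\beta$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textup{(i)}]
Lemma~\ref{lem:structure} and Propositions~\ref{prop:four} and~\ref{prop:double} show that \eqref{eq:heavy} cannot hold.
\end{proof}

\section{Overlaps and the main theorems}\label{sec:more}

Ordinary blocks of different colours must overlap, and pairs which lie in several of them waste capacity. This is the phenomenon behind F\"uredi's bound on monochromatic components~\cite{Furedi}. We measure the waste by a second moment.

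\subsection{Very unbalanced graphs}

The first step of the next proof follows the loss count of Knierim and Su~\cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textup{(ii)}]
Suppose that $W>k\alpha+\beta=k-(k-1)\beta$. Let $d_c(v)$ be the total weight of the vertices joined to $v$ in colour $c$, counting the loop, so that $\sum_cd_c(v)=W$. Put $b_K=1$ for an ordinary block and $b_K=\alpha$ for a bipartite one. In $K$, a non-hub has degree at most $b_K$, and a leaf has degree at most $\beta$.

We first show that there are no leaves. Let $U$ be the set of vertices whose degree exceeds $b_K$ in at least one of their blocks $K$. A leaf outside $U$ would give $W\le k-1+\beta<k-(k-1)\beta$. So every leaf lies in $U$. Also
\begin{equation}\label{eq:loss}
 \sum_c\sum_{v\in U}w_v\bigl(1-d_c(v)\bigr)=(k-W)\,w(U)\le w(U)/4.
\end{equation}

Consider the pairs $(S,L)$ formed by the hubs and leaves of an ordinary block $K$, or by the hubs of one side and the leaves of the other side of a bipartite block $K$. Write $s=w(S)$ and $\ell=w(L)$. By~\eqref{eq:ord} and~\eqref{eq:bip}, a vertex of $S$ has degree at most $b_K-\alpha s/\beta+\ell$ in $K$. Call the pair \emph{active} if one of these degrees exceeds $b_K$. Then $\ell>s$. For an active pair, the terms of~\eqref{eq:loss} which come from $(S\cap U)\cup L$ in the colour of $K$ sum to at least
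\[
 -s\ell+\ell(1-s)\ge\ell(1-2\beta)\ge s/2.
\]
Different pairs use different terms, and all remaining terms are nonnegative. The sets $S$ of the active pairs cover $U$. The left side of~\eqref{eq:loss} is therefore at least $w(U)/2$, so $U$ is empty and there are no leaves.

Every ordinary block now has weight at most $1$, and every side of a bipartite block has weight at most $\alpha$. In the rest of this proof, $K$ and $K'$ range over ordinary blocks. Let $m(u,v)$ count those containing both $u$ and $v$, and put
\[
 j(v)=m(v,v),\qquad g(v)=\sum_uw_u\bigl(m(u,v)-1\bigr)_+.
\]
The loop at $v$ gives $j(v)\ge1$. The ordinary blocks through $v$ cover weight $\sum_{K\ni v}w(K)-g(v)$, and the bipartite blocks join $v$ to weight at most $(k-j(v))\alpha$. Hence
\[
 g(v)+\sum_{K\ni v}\bigl(1-w(K)\bigr)\le k-(k-j(v))\beta-W<(j(v)-1)\beta.
\]
It follows that $j(v)\ge2$, that $W\le k$, and that every ordinary block has weight greater than $3/4$.

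Let $b$ be the number of ordinary blocks. Summing over ordered pairs of distinct blocks, put $P=\sum_{K\ne K'}w(K\cap K')$. Then
\[
 P=\sum_vw_vj(v)(j(v)-1)\ge\frac1{2W}\Bigl(\sum_vw_vj(v)\Bigr)^2\ge\frac{9b^2}{32k}.
\]
Since $m(u,v)\le j(v)$, the Cauchy--Schwarz inequality gives
\[
 \frac{P^2}{b^2}\le\sum_{K\ne K'}w(K\cap K')^2
 =\sum_{u,v}w_uw_v\,m(u,v)\bigl(m(u,v)-1\bigr)
 \le\sum_vw_vj(v)g(v)<\beta P.
\]
Thus $\beta>9/(32k)>1/(4k)$, a contradiction.
\end{proof}

\subsection{Moderately unbalanced graphs}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\textup{(iii)}]
Put $q=k-1$ and $\eta=\min\{\beta,\alpha-\beta\}$, so that $1-\eta=\max\{\alpha,2\beta\}$. Suppose that $W>q$, and scale all weights down to make $W=q$. Call the set of non-leaves of an ordinary block a \emph{kernel}. After scaling, every kernel has weight less than $1$. Let $\mathcal K_c$ be the family of kernels of colour $c$, and put
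\[
 D_c=q-\sum_{A\in\mathcal K_c}w(A)^2,\qquad D=\sum_cD_c.
\]
Then $D_c>0$, and the vertices in no kernel of colour $c$ have weight at most $D_c$. Let $m(u,v)$ count the kernels containing both $u$ and $v$, and put
\[
 O=\sum_{u,v}w_uw_v\bigl(m(u,v)-1\bigr)_+.
\]

Give the ordered pair $(u,v)$ weight $w_uw_v$. The pairs lying in some kernel have total weight $kq-D-O$. Every other pair is an edge at a leaf, or joins two non-leaves of a bipartite block. In any block $K$, pairs of the first kind have weight at most $2\beta w(L_K)$. If the non-leaves on the sides of a bipartite block have weights $p_1,p_2$, pairs of the second kind have weight at most $2p_1p_2\le\alpha(p_1+p_2)$. Hence $q^2\le kq-D-O+(1-\eta)D$, that is,
\begin{equation}\label{eq:upperO}
 O+\eta D\le q.
\end{equation}

Let $f_c(v)\in[0,1]$ be the weight of the colour-$c$ kernel containing $v$, or zero if there is none. Then $\sum_vw_vf_c(v)=q-D_c$. Fix distinct colours $c,c'$. Use $x^2\ge2xy-y^2$ with $x=w(A\cap A')$ and $y=w(A)w(A')/q$, and then $f_cf_{c'}\ge f_c+f_{c'}-1$. This gives
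\begin{align*}
 \sum_{A\in\mathcal K_c}\sum_{A'\in\mathcal K_{c'}}w(A\cap A')^2
 &\ge\frac2q\sum_vw_vf_c(v)f_{c'}(v)-\frac{(q-D_c)(q-D_{c'})}{q^2}\\
 &\ge1-\frac{D_c+D_{c'}}q-\frac{D_cD_{c'}}{q^2}.
\end{align*}
Sum over the $kq$ ordered pairs of colours. The left sides add up to $\sum_{u,v}w_uw_v\,m(u,v)(m(u,v)-1)$, which is at most $kO$. Also $\sum_{c\ne c'}D_cD_{c'}\le qD^2/k$. Therefore
\begin{equation}\label{eq:lowerO}
 kO\ge kq-2D-\frac{D^2}{kq}.
\end{equation}
Combining~\eqref{eq:upperO} and~\eqref{eq:lowerO} and dividing by $D$, we obtain $k\eta\le2+D/(kq)$. By~\eqref{eq:upperO}, $D\le q/\eta$. Thus $k\eta\le2+1/(k\eta)$, which is false for $k\eta\ge5/2$.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:more}]
Let $\rho\in[1,k]$ be the bound in the relevant part of Theorem~\ref{thm:finite}. Fix $\eps\in(0,1/3)$ and put $N=\lceil(\rho+2\eps)n\rceil$. For large $n$, a $k$-colouring of $K_N$ with no monochromatic $H$ would give a profile of weight at least $\rho+\eps$ by Theorem~\ref{thm:extract}. No such profile exists, so $R_k(H)\le\rho n+o(n)$. The three values of $\rho n$ are $3t_1+t_2$, $kt_1+t_2$ and $(k-1)n$. Proposition~\ref{prop:lower} supplies the matching lower bounds in the stated cases.
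\end{proof}

\section*{Declaration on the use of generative AI}
The results, proofs and text of this paper were produced by Claude, an AI model developed by Anthropic. They have not been refereed or formally verified.

\end{document}
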